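\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,mathtools,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\tilde{\nabla}}
\newcommand{\curv}{\tilde{R}}
\newcommand{\tors}{\tilde{T}}
\newcommand{\hS}{\hat{S}}
\newcommand{\hN}{\hat{\nabla}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cyc}{\mathfrak{S}}
\newcommand{\Mreg}{M_{\mathrm{reg}}}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\SO}{SO}

\theoremstyle{definition}
\newtheorem*{AS-theorem}{Ambrose-Singer Theorem}
\newtheorem{definition}{Definition}[section]
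\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}

\title[The Ambrose-Singer Theorem in arbitrary cohomogeneity]{The Ambrose-Singer Theorem for isometric actions of arbitrary cohomogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an Ambrose-Singer Theorem for all isometric actions of connected Lie groups. The cohomogeneity is arbitrary, singular orbits are allowed, and the action need not be proper. The orbits are recovered from a linear connection whose curvature and torsion are parallel along a distribution and satisfy two algebraic conditions. The connection has to be given only outside a closed set of zero $(n-1)$-dimensional Hausdorff measure, where $n$ is the dimension of the manifold. In particular, we characterize the homogeneous singular Riemannian foliations of any codimension. A second characterization uses tensors that are smooth across the singular orbits. Examples show that neither algebraic condition can be dropped and that the measure hypothesis is sharp.
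\end{abstract}

\maketitle

{\footnotesize
\textbf{Key words.} Ambrose-Singer theorem, isometric action, cohomogeneity, singular Riemannian foliation, canonical connection.

\textbf{MSC:} 53C05, 53C12, 53C30, 57S20.
}

\section{Introduction}

The symmetry of a Riemannian manifold can sometimes be recognized from differential equations alone. The model is Cartan's equation $\nabla R=0$ for locally symmetric spaces. Ambrose and Singer found its counterpart for homogeneous spaces, which we quote in one of its usual equivalent forms.

\begin{AS-theorem}\cite{AS}
For a complete and simply-connected Riemannian manifold $(M,g)$, these conditions are equivalent:
\begin{enumerate}
\item A Lie group of isometries is transitive on $M$.
\item Some linear connection $\TT$ on $M$, with curvature $\curv$ and torsion $\tors$, satisfies
\[
\TT g=0,\quad \TT\curv=0,\quad \TT\tors=0.
\]
\end{enumerate}
\end{AS-theorem}

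Tricerri and Vanhecke~\cite{TV} turned this theorem into a method, based on the difference $S=\nabla-\TT$ between the Levi-Civita connection and $\TT$. The theorem has also been extended to manifolds with additional invariant tensors~\cite{Ki} and to geometries without a metric~\cite{CC}. An account of the subject is given in~\cite{CaC}.

The cohomogeneity of an isometric action is the least codimension of its orbits. For non-transitive actions, the theorems of Ambrose-Singer type that we know of concern cohomogeneity one. Podest\`a~\cite{Po} studied this case by means of a metric connection. Carmona Jim\'enez, Castrill\'on L\'opez and D\'iaz-Ramos~\cite{CCD}, whose paper is our starting point, used a connection with parallel curvature and torsion to describe cohomogeneity one actions all of whose orbits are principal. Recently, Carmona Jim\'enez, Castrill\'on L\'opez and Loiudice~\cite[Thm.~5.2]{CCL} admitted non-principal orbits. They reconstruct a cohomogeneity one action from a singular Riemannian foliation of a complete manifold and a connection with parallel curvature and torsion on its principal set.

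In higher cohomogeneity there are results of other kinds. Console and Olmos~\cite{CO} obtain local Killing fields along the generic level sets of the scalar curvature invariants. Blaom~\cite{Bl} recognizes Lie algebra actions through flat Cartan connections on Lie algebroids, and Kotov and Strobl~\cite{KS} study metrics compatible with such data.

Our purpose is to remove the restriction on the cohomogeneity. The construction in~\cite{CCD} adjoins the flow of the unit normal field to the group, and so reduces the problem to a transitive one. In higher cohomogeneity this is impossible: even when all orbits are principal, the manifold may carry no connection at all with parallel curvature and torsion (Sec.~\ref{s:examples}). We show that the right system, for a distribution $\D$ of any codimension, is
\begin{gather*}
\TT_X g=0,\quad \TT_X\curv=0,\quad \TT_X\tors=0,\\
\TT\D\subset\D,\quad \tors(X,\cdot\,)\in\D,\quad \curv(X,\xi)=0,
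\qquad X\in\D,\ \xi\in\D^\perp .
\end{gather*}
For $\D=TM$ the second row is vacuous and the first is the Ambrose-Singer system.

In Sec.~\ref{s:global} we prove that, on a complete and simply-connected manifold, this system has a solution exactly when $\D$ is tangent to the orbits of a Lie group of isometries (Theorem~\ref{thm:main}). Both $\D$ and $\TT$ need only be given outside a closed set of zero $(n-1)$-dimensional Hausdorff measure. We do not assume that $\TT$ is complete, that the leaves are closed or equidistant, or that any singular leaves exist. The singular orbits are produced by the theorem. As a consequence we characterize the homogeneous singular Riemannian foliations of any codimension (Corollary~\ref{cor:srf}). Sec.~\ref{s:local} treats manifolds that are not complete or not simply-connected.

No solution $\TT$ extends across a singular orbit. In Sec.~\ref{s:smooth} we therefore give a second characterization, in terms of two tensors that are smooth on all of $M$ (Theorem~\ref{thm:smooth}). It needs no assumption on the size of the singular set.

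Sec.~\ref{s:canonical} contains a formula for the structure $S$ attached to an action, and a uniqueness result. The examples of Sec.~\ref{s:examples} show that the hypotheses are needed. One of them satisfies all the equations of \cite[Thm.~3.2]{CCD}, as stated in the arXiv version, and has cohomogeneity two. Thus those equations must be supplemented even in the regular cohomogeneity one case. Corollary~\ref{cor:co1} is a corrected statement.

\section{Preliminaries}\label{s:prelim}

Throughout, $(M,g)$ is a connected smooth Riemannian manifold of dimension $n$, with Levi-Civita connection $\nabla$ and curvature $R(Y,W)=[\nabla_Y,\nabla_W]-\nabla_{[Y,W]}$. We write $A\cdot K$ for the action of an endomorphism $A$ on a tensor $K$ as a derivation, and $L_Z$ for the Lie derivative. A \emph{Lie group of isometries} is a Lie subgroup of $\Isom(M,g)$, closed or not. If $M$ is complete, every Lie algebra of Killing fields is the algebra of fundamental fields of a connected Lie group of isometries \cite[Ch.~VI, Thm.~3.4]{KN}.

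Let $\TT$ be a linear connection. Its Bianchi identities \cite[Ch.~III, Thm.~5.3]{KN} are
\begin{align}
\cyc\,\curv(X,Y)W&=\cyc\,\bigl\{\tors(\tors(X,Y),W)+(\TT_X\tors)(Y,W)\bigr\},\label{eq:B1}\\
0&=\cyc\,\bigl\{(\TT_X\curv)(Y,W)+\curv(\tors(X,Y),W)\bigr\},\label{eq:B2}
\end{align}
where $\cyc$ denotes the cyclic sum over the three vectors. For a vector field $Z$ we have
\begin{equation}\label{eq:lie}
L_Z=\TT_Z-\tilde A_Z,\qquad\text{where}\quad \tilde A_ZY=\TT_YZ-\tors(Y,Z).
\end{equation}
Following Kostant~\cite{Ko}, we endow $\A=TM\oplus\gl(TM)$ with the connection
\begin{equation}\label{eq:prol}
\nabla^{\A}_Y(v,A)=\bigl(\TT_Yv-\tors(Y,v)-AY,\ \TT_YA-\curv(Y,v)\bigr).
\end{equation}
The next lemma is classical. We include the proof to fix the signs.

\begin{lemma}\label{lem:kostant}
The parallel sections of $\A$ are the pairs $(Z,\tilde A_Z)$ with $L_Z\TT=0$. Any two such fields $Z$, $Z'$ satisfy
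\begin{equation}\label{eq:bracket}
\tilde A_{[Z,Z']}=\curv(Z,Z')-[\tilde A_Z,\tilde A_{Z'}].
\end{equation}
The curvature of $\nabla^\A$ is
\begin{equation}\label{eq:curvA}
R^{\A}(Y,W)(v,A)=\bigl((\TT_v\tors-A\cdot\tors)(Y,W),\ (\TT_v\curv-A\cdot\curv)(Y,W)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{eq:lie}, $[L_Z,\TT_Y]-\TT_{[Z,Y]}=\TT_Y\tilde A_Z-\curv(Y,Z)$, which gives the first claim. Expanding $L_{[Z,Z']}=[L_Z,L_{Z'}]$ and using $\TT_Y\tilde A_Z=\curv(Y,Z)$ gives~\eqref{eq:bracket}.

Write $\nabla^\A=\TT-C$, with $C_Y(v,A)=(AY+\tors(Y,v),\curv(Y,v))$. Then
\[
R^\A(Y,W)=\curv(Y,W)\cdot{}-(\TT_YC)_W+(\TT_WC)_Y-C_{\tors(Y,W)}+[C_Y,C_W].
\]
Applied to $(v,A)$, this has the two components
\begin{gather*}
\cyc\bigl\{\curv(Y,W)v-\tors(\tors(Y,W),v)\bigr\}-(\TT_Y\tors)(W,v)-(\TT_W\tors)(v,Y)-(A\cdot\tors)(Y,W),\\
-\cyc\,\curv(\tors(Y,W),v)-(\TT_Y\curv)(W,v)-(\TT_W\curv)(v,Y)-(A\cdot\curv)(Y,W).
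\end{gather*}
Now~\eqref{eq:B1} and~\eqref{eq:B2} yield~\eqref{eq:curvA}.
\end{proof}

For $\TT=\nabla$, formula~\eqref{eq:prol} restricts to a connection $\nabla^\K$ on the \emph{Kostant bundle} $\K=TM\oplus\so(TM)$. Its parallel sections are the pairs $(Z,\nabla Z)$ with $Z$ a Killing field. In particular, a Killing field is determined by the value of this pair at one point.

A subbundle of a vector bundle with connection is \emph{parallel} if parallel transport preserves it. It is \emph{flat} if, in addition, the curvature vanishes on it.

\begin{lemma}\label{lem:image}
Let $\rho\colon F\to F'$ be a homomorphism of vector bundles with connections over a connected manifold. If the covariant derivative of $\rho$ equals $\rho\circ\Lambda$ for some $\mathrm{End}(F)$-valued one-form $\Lambda$, then $\im\rho$ is a parallel subbundle of $F'$.
\end{lemma}

\begin{proof}
After adding $\Lambda$ to the connection of $F$, the map $\rho$ is parallel. Hence it intertwines the parallel transports.
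\end{proof}

We call a set $\Sigma\subset M$ \emph{negligible} if it is closed and its $(n-1)$-dimensional Hausdorff measure is zero. For instance, a closed set covered by countably many submanifolds of codimension at least two is negligible.

\begin{lemma}\label{lem:extension}
Let $\Sigma\subset M$ be negligible. Then $U=M\setminus\Sigma$ is dense and connected. If $F$ is a vector bundle with connection over $M$, every parallel subbundle $E$ of $F|_U$ extends uniquely to a parallel subbundle of $F$. If $E$ is flat, so is the extension.
\end{lemma}

\begin{proof}
Clearly $\Sigma$ has empty interior. Let $B$ be a coordinate ball and $x\in B\cap U$. The radial projection $B\setminus\{x\}\to\mathbb S^{n-1}$ centred at $x$ is locally Lipschitz, so it maps $\Sigma\cap B$ to a null set. Hence
\[
V=\{y\in B:\ \text{the segment } [x,y] \text{ lies in } U\}
\]
is dense in $B$. Since $V\subset B\cap U$ is connected, so is $B\cap U$. As $M$ is connected and $U$ is dense, $U$ is connected.

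Parallel transport of $E_x$ along the segments issuing from $x$ defines a smooth subbundle $E^B$ of $F|_B$. It agrees with $E$ over $V$, and hence over $B\cap U$ by continuity. A smooth subbundle that is parallel, or flat, over a dense open set has that property everywhere. By density the subbundles $E^B$ agree on overlaps, and they form the only possible extension.
\end{proof}

The following coordinates will be used several times. Let $V_1,\dots,V_d$ be vector fields that are linearly independent at $p$, and let $\nu\subset T_pM$ be the orthogonal complement of their values. Let $\phi_s$ be the time one flow of $\sum s_iV_i$. By the inverse function theorem,
\begin{equation}\label{eq:chart}
(s,\xi)\longmapsto\phi_s(\exp_p\xi)
\end{equation}
maps a product neighbourhood of the origin of $\R^d\times\nu$ diffeomorphically onto a neighbourhood of $p$.

For a Lie algebra $\g$ of Killing fields on $M$, we put
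\[
\g(p)=\{Z_p:Z\in\g\},\qquad \nu_p=\g(p)^\perp,\qquad \h_p=\{Z\in\g:Z_p=0\}.
\]
The \emph{regular set} $\Mreg$ is the open set where $\dim\g(p)$ is maximal. The local flow of $Z\in\g$ acts on $\g$ by the automorphisms $e^{-t\ad Z}$, so it preserves $\dim\g(\cdot)$. Also, $g(Z,\gamma')$ is constant along every geodesic $\gamma$. Thus a geodesic orthogonal to $\g(\cdot)$ at one point is so at all of its points. The next lemma is well known for proper actions. We need it without properness or completeness.

\begin{lemma}\label{lem:regular}
The set $M\setminus\Mreg$ is negligible. If $p\in\Mreg$ and $\xi\in\nu_p$, then $\nabla_\xi Z=0$ for all $Z\in\h_p$, and $\h_{\exp_p t\xi}=\h_p$ for small $t$.
\end{lemma}

\begin{proof}
Let $M'$ be the set of points $p$ such that $\nabla_\xi Z=0$ for all $Z\in\h_p$ and $\xi\in\nu_p$. Fix $p\in M$, and choose $V_1,\dots,V_d\in\g$ whose values at $p$ are a basis of $\g(p)$. Near $p$ we have $\dim\g(\cdot)\ge d$.

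Suppose $p\in M'$. Along a geodesic $\exp_pt\xi$ with $\xi\in\nu_p$, each $Z\in\h_p$ is a Jacobi field with zero initial data. So $\h_p\subset\h_{\exp_pt\xi}$. By~\eqref{eq:chart}, $\dim\g(\cdot)\le d$ near $p$. Thus the dimension is constant near $p$, and the inclusion is an equality for small $t$.

Suppose $p\notin M'$, and take $Z\in\h_p$ such that $(\nabla Z)_p$ does not vanish on $\nu_p$. This endomorphism is skew-symmetric. It preserves $\g(p)$, because $\nabla_{V_i}Z=[V_i,Z]$ at $p$. So it preserves $\nu_p$ and has rank at least two there. The component of $Z$ orthogonal to $V_1,\dots,V_d$ therefore vanishes at $p$ with a derivative of rank at least two. Near $p$, its zeros lie in a submanifold of codimension two, and they include every point where $\dim\g(\cdot)=d$.

It follows that $M'$ is the open set on which $\dim\g(\cdot)$ is locally constant. Treating each value of $d$ separately, we also see that $M\setminus M'$ is covered by countably many submanifolds of codimension two. By Lemma~\ref{lem:extension}, $M'$ is connected, so $\dim\g(\cdot)$ is constant on it. Since $\Mreg\subset M'$, the two sets coincide.
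\end{proof}

\section{Main result: global version}\label{s:global}

By Lemma~\ref{lem:regular}, the orbits of an isometric action of cohomogeneity $k$ define a distribution of codimension $k$ outside a negligible set. We determine which distributions arise in this way. Given $\D$, we write $Y=Y^\top+Y^\perp$ for the components of a vector in $\D$ and $\D^\perp$. The notation $\TT\D\subset\D$ means that $\D$ is parallel.

\begin{theorem}\label{thm:main}
Suppose that $(M,g)$ is complete and simply-connected. Let $U\subset M$ be the complement of a negligible set, and let $\D\subset TU$ be a smooth distribution of any codimension $k$. The following conditions are equivalent:
\begin{enumerate}
\item There is a connected Lie group $G$ of isometries of $M$ with $T_p(G\cdot p)=\D_p$ for all $p\in U$.
\item There is a linear connection $\TT$ on $U$ such that
\begin{equation}\label{eq:AS}
\begin{gathered}
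\TT_Xg=0,\quad \TT_X\curv=0,\quad \TT_X\tors=0,\\
\TT\D\subset\D,\quad \tors(X,Y)\in\D,\quad \curv(X,\xi)=0,
\end{gathered}
\end{equation}
for all $X\in\D$, $\xi\in\D^\perp$ and $Y\in TU$.
\end{enumerate}
In (2) one can always arrange that $\TT g=0$. Moreover, given a tensor field $K$ on $M$, the group can be chosen to preserve $K$ if and only if the connection can be chosen with $\TT_XK=0$ for all $X\in\D$.
\end{theorem}

\begin{proof}
\textbf{Proof that (1) implies (2).} Let $\g$ be the Lie algebra of fundamental fields of $G$. Since $U$ is dense and $\dim\g(\cdot)$ is constant on it, $U\subset\Mreg$. So we may assume that $U=\Mreg$. As is customary in the transitive case, we use the Killing form $\mathsf B$ of $\g$ to select a complement of the isotropy algebra.

\begin{lemma}
For each $p\in\Mreg$, the form $\mathsf B$ is negative definite on $\h_p$.
\end{lemma}

\begin{proof}
Let $Z\in\h_p$ and $A=(\nabla Z)_p$. For $Z'\in\g$ we have
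\[
[Z,Z']_p=-AZ'_p,\qquad (\nabla[Z,Z'])_p=(L_Z\nabla Z')_p=-[A,(\nabla Z')_p].
\]
Hence $\ad Z$ is skew-symmetric for the positive definite quadratic form $|Z'_p|^2+|(\nabla Z')_p|^2$ on $\g$. So $\mathsf B(Z,Z)\le0$, with equality only if $\ad Z=0$. In that case $A$ vanishes on $\D_p$. It vanishes on $\nu_p$ by Lemma~\ref{lem:regular}. Thus $A=0$ and $Z=0$.
\end{proof}

Let $\m_p$ be the $\mathsf B$-orthogonal space of $\h_p$. Then $\g=\h_p\oplus\m_p$, and both summands depend smoothly on $p\in U$. For $X\in\D_p$, let $X^*$ be the unique element of $\m_p$ with $X^*_p=X$. We define $\TT=\nabla-S$, where
\begin{equation}\label{eq:canonical}
S_X=(\nabla X^*)_p,\qquad S_\xi Y=(\nabla_\xi Y^\top)^\perp+(\nabla_\xi Y^\perp)^\top,
\end{equation}
for $X\in\D_p$ and $\xi\in\D_p^\perp$. The second expression is O'Neill's tensor. Both endomorphisms are skew-symmetric, so $\TT g=0$.

The tensor $S$ is preserved by every local isometry that normalizes $\g$. Hence $L_Z\TT=0$ for all $Z\in\g$. Since $\tilde A_Z=\nabla Z-S_Z$, we have
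\begin{equation}\label{eq:Avanishes}
(\tilde A_Z)_p=0\qquad\text{for all } Z\in\m_p.
\end{equation}
By~\eqref{eq:lie}, $\TT_X$ coincides at $p$ with $L_{X^*}$. So $\TT_X$ annihilates every $\g$-invariant tensor. This applies to $\curv$ and $\tors$, and to $K$ if $G$ preserves it.

The operator $\TT_X$ preserves $\D$ because $L_{X^*}$ does, and $\TT_\xi$ preserves $\D$ by~\eqref{eq:canonical}. Thus $\TT\D\subset\D$. From~\eqref{eq:lie} and~\eqref{eq:Avanishes} we then get $\tors(Y,X)=\TT_YX^*\in\D_p$.

Finally, let $\gamma(t)=\exp_pt\xi$. For small $t$, Lemma~\ref{lem:regular} gives $\h_{\gamma(t)}=\h_p$, and so $\m_{\gamma(t)}=\m_p$. By~\eqref{eq:Avanishes}, $\tilde A_{X^*}$ vanishes along $\gamma$ near $p$. Lemma~\ref{lem:kostant} yields
\[
\curv(\xi,X)=\TT_\xi\tilde A_{X^*}=0 .
\]

\medskip
\noindent\textbf{Proof that (2) implies (1).} We construct a flat subbundle of the Kostant bundle. Console and Olmos~\cite{CO} obtain Killing fields in this way from the covariant derivatives of $R$. Here the subbundle comes from $\TT$, and it has constant rank on all of $U$. Put
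\[
\HH_p=\mathrm{span}\{\curv(X,X'):X,X'\in\D_p\}\subset\gl(T_pM),\qquad p\in U.
\]
The distribution $\D$ is involutive, since $[X,X']=\TT_XX'-\TT_{X'}X-\tors(X,X')$. By the definition of curvature, any tensor field $\Theta$ on $U$ therefore satisfies
\begin{equation}\label{eq:annihilate}
\TT_X\Theta=0\ \text{ for all } X\in\D\quad\Longrightarrow\quad A\cdot\Theta=0\ \text{ for all } A\in\HH .
\end{equation}

\begin{lemma}\label{lem:H}
The spaces $\HH_p$ are Lie algebras, and they form a $\TT$-parallel subbundle of $\gl(TU)$. Every $A\in\HH_p$ maps $T_pM$ into $\D_p$.
\end{lemma}

\begin{proof}
Define $\rho\colon\Lambda^2\D\to\gl(TU)$ by $\rho(X\wedge X')=\curv(X,X')$. We apply~\eqref{eq:B2} to $Y\in TU$ and $X,X'\in\D$. Using~\eqref{eq:AS}, we obtain
\[
(\TT_Y\rho)(X\wedge X')=-\rho\bigl(\tors(Y,X)\wedge X'+\tors(X,X')\wedge Y^\top+\tors(X',Y)\wedge X\bigr).
\]
The equation $\curv(X,\xi)=0$ is what allows us to replace $Y$ by $Y^\top$ in the middle term. As $U$ is connected, Lemma~\ref{lem:image} shows that $\HH=\im\rho$ is a parallel subbundle.

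Next we apply~\eqref{eq:B1} to $X$, $X'$, $Y$. On the right, the terms quadratic in $\tors$ lie in $\D$. Two of the derivative terms vanish, and $(\TT_Y\tors)(X,X')\in\D$ because $\D$ is parallel and $\tors(\D,\D)\subset\D$. On the left, $\curv(X',Y)X$ and $\curv(Y,X)X'$ lie in $\D$ because $\D$ is parallel. Hence $\curv(X,X')Y\in\D$.

For $A\in\HH_p$ we have $A\cdot\curv=0$ by~\eqref{eq:annihilate}. Thus
\[
[A,\curv(X,X')]=\curv(AX,X')+\curv(X,AX')\in\HH_p. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:flat}
The subbundle $\D\oplus\HH$ of $\A|_U$ is flat for $\nabla^\A$.
\end{lemma}

\begin{proof}
Let $(X,A)$ be a section of $\D\oplus\HH$. By~\eqref{eq:AS} and Lemma~\ref{lem:H}, the vectors $\TT_YX$, $\tors(Y,X)$ and $AY$ lie in $\D$. Likewise $\TT_YA$ and $\curv(Y,X)=\curv(Y^\top,X)$ lie in $\HH$. So the subbundle is parallel. The curvature~\eqref{eq:curvA} vanishes on it by~\eqref{eq:AS} and~\eqref{eq:annihilate}.
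\end{proof}

Thus $\D\oplus\HH$ is locally spanned by parallel sections $(Z,\tilde A_Z)$. For each of them,
\[
L_Zg=\TT_Zg-\tilde A_Z\cdot g=0
\]
by~\eqref{eq:annihilate}, so $Z$ is a Killing field. In the same way $L_ZK=0$, if $K$ is parallel along $\D$.

We now pass to the Kostant bundle, which is defined on all of $M$. With $S=\nabla-\TT$, the automorphism $(v,A)\mapsto(v,A+S_v)$ of $\A|_U$ sends $(Z,\tilde A_Z)$ to $(Z,\nabla Z)$. Hence
\begin{equation}\label{eq:E}
E=\{(X,A+S_X):X\in\D,\ A\in\HH\}
\end{equation}
is a subbundle of $\K|_U$ that is locally spanned by $\nabla^\K$-parallel sections. In other words, it is flat. By Lemma~\ref{lem:extension} it extends to a flat subbundle $\bar E$ of $\K$. Since $M$ is simply-connected, $\bar E$ is spanned by global parallel sections.

Let $\g$ be the space of Killing fields $Z$ on $M$ such that $(Z,\nabla Z)$ is a section of $\bar E$. Then $\g(p)=\D_p$ for $p\in U$, and the elements of $\g$ preserve $\TT$. If $Z,Z'\in\g$, then~\eqref{eq:bracket} and Lemma~\ref{lem:H} show that $([Z,Z'],\nabla[Z,Z'])$ lies in $\bar E$ over $U$. By density it does so everywhere. So $\g$ is a Lie algebra. Again by density, $L_ZK=0$ on $M$ if $K$ is parallel along $\D$. As $M$ is complete, $\g$ generates a connected Lie group of isometries with the required properties.
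\renewcommand*{\qedsymbol}{\(\blacksquare\)}
\end{proof}

\begin{definition}
A solution $\TT$ of~\eqref{eq:AS} is an \emph{AS-connection along $\D$}, and $S=\nabla-\TT$ is a \emph{cohomogeneity $k$ structure}. The Lie algebra $\g$ obtained from~\eqref{eq:E} is the \emph{transvection algebra} of $\TT$.
\end{definition}

A \emph{singular Riemannian foliation} is a partition of $M$ into connected immersed submanifolds, called leaves, with two properties. Every vector tangent to a leaf extends to a smooth vector field tangent to all the leaves. A geodesic orthogonal to a leaf at one point is orthogonal to the leaves at all of its points. The leaves of maximal dimension form an open set, the \emph{regular stratum}. On a complete manifold, the leaves of each lower dimension form a union of submanifolds of codimension at least two, namely the strata of~\cite[Sec.~6.2]{Mol}. So the regular stratum has negligible complement. The foliation is \emph{homogeneous} if its leaves are the orbits of a connected Lie group of isometries.

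\begin{corollary}\label{cor:srf}
A singular Riemannian foliation $\mathcal F$ of a complete and simply-connected Riemannian manifold is homogeneous if and only if its regular stratum carries an AS-connection along $T\mathcal F$. In that case, if the leaves are closed, they are the orbits of a closed subgroup of $\Isom(M,g)$.
\end{corollary}

\begin{proof}
The condition is necessary by Theorem~\ref{thm:main}. Conversely, that theorem gives a connected group $G$ whose orbits form a singular Riemannian foliation with the same tangent spaces as $\mathcal F$ on a dense open set $U$ of regular points. It suffices to show that a singular Riemannian foliation is determined by its tangent spaces on such a set.

Let $N\subset TM$ be the set of vectors orthogonal to the leaves. It is closed and invariant under the geodesic flow. Let $N_0\subset N$ be the smallest closed invariant set containing $N|_U$. By continuity, $N_0$ contains all the vectors of $N$ over the regular stratum. At any point $q$, consider~\eqref{eq:chart} with fields $V_i$ that are tangent to the leaves and give a basis of the tangent space of the leaf of $q$. The maps $\phi_s$ preserve each leaf, and the regular stratum is dense. Therefore
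\begin{equation}\label{eq:dense}
\exp_q\xi\ \text{ is regular for a dense set of small } \xi\in N_q .
\end{equation}
These vectors $\xi$ lie in $N_0$, by invariance. Since $N_0$ is closed and stable under positive scalings, $N_0=N$. So $N|_U$ determines all the tangent spaces of the leaves. These in turn determine the leaves, which are the classes of points joined by broken integral curves of tangent vector fields.

If the leaves are closed, the closure of $G$ has the same orbits as $G$.
\end{proof}

In~\cite{CCD}, a manifold is called \emph{regular cohomogeneity one} if some closed group of isometries has only principal orbits, of codimension one.

\begin{corollary}\label{cor:co1}
A complete and simply-connected Riemannian manifold is regular cohomogeneity one if and only if it carries a unit vector field $\xi$ and an AS-connection along $\xi^\perp$, both defined everywhere, with $\TT\xi=0$.
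\end{corollary}

\begin{proof}
Given the group, we apply Theorem~\ref{thm:main} to its identity component, with $U=M$ and $\TT g=0$. The line bundle $\D^\perp$ is parallel, and it is trivial because $M$ is simply-connected. A unit section $\xi$ then satisfies $\TT\xi=0$.

Conversely, let $G$ be the group given by Theorem~\ref{thm:main}. Being connected, it preserves $\theta=g(\xi,\cdot\,)$. For $Z\in\g$ we get $\iota_Zd\theta=L_Z\theta-d(\theta(Z))=0$. So the kernel of $d\theta$ contains a hyperplane, and $d\theta=0$. Hence $\theta=df$ for some function $f$. The orbits are the components of the level sets of $f$, so they are closed. The closure of $G$ has the same orbits and preserves $\xi$. Its slice representations are therefore trivial, and all its orbits are principal.
\end{proof}

\begin{remark}
The canonical connection of \cite[Sec.~6]{CCD} comes from a transitive group in which the flow of $\xi$ is central. It satisfies $\tors(\xi,\cdot\,)=0$ and $\curv(\xi,\cdot\,)=0$, and so it solves~\eqref{eq:AS}. It is usually not metric, which is why we only ask for $\TT_Xg=0$.
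\end{remark}

\section{Main result: local version}\label{s:local}

Now let $(M,g)$ be any connected Riemannian manifold, with universal cover $\pi\colon\widetilde M\to M$. By a \emph{local isometric action} on $M$ we mean a Lie algebra $\g$ of Killing fields on $\widetilde M$ that is normalized by the deck transformations. This is the same as a locally constant sheaf of Lie algebras of Killing fields on $M$. The representation of the deck group on $\g$ is the \emph{monodromy}. The \emph{orbit tangent space} at $\pi(q)$ is $\pi_*\g(q)$.

\begin{theorem}\label{thm:local}
Let $U\subset M$ be the complement of a negligible set, and let $\D\subset TU$ be a smooth distribution. The following conditions are equivalent:
\begin{enumerate}
\item Some local isometric action on $M$ has orbit tangent space $\D_p$ at every $p\in U$.
\item There is an AS-connection along $\D$ on $U$.
\end{enumerate}
Suppose moreover that $M$ is complete. Then the $\D_p$ are the tangent spaces of the orbits of a connected Lie group of isometries of $M$ if and only if the connection can be chosen so that the transvection algebra of its lift has trivial monodromy.
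\end{theorem}

\begin{proof}
The complement of $\pi^{-1}(U)$ in $\widetilde M$ is negligible. In the proof of Theorem~\ref{thm:main}, completeness served only to pass from $\g$ to $G$. Simple connectivity was used only in the implication from (2) to (1).

\noindent\textbf{Proof that (2) implies (1).} The lift of $\TT$ has a transvection algebra $\g$, consisting of Killing fields on $\widetilde M$ that span the lift of $\D$. The deck transformations preserve the subbundle~\eqref{eq:E}, and hence its unique extension. So they normalize $\g$.

\noindent\textbf{Proof that (1) implies (2).} Formula~\eqref{eq:canonical} defines an AS-connection on $\pi^{-1}(U)$. The deck transformations are isometries that normalize $\g$, so they preserve it. Hence it descends to $U$.

Let $M$ be complete. If the monodromy of the transvection algebra is trivial, its elements descend to $M$ and generate the required group. Conversely, let $G$ be given, with algebra of fundamental fields $\g$, and define $\TT$ on $U$ by~\eqref{eq:canonical}. Let $X,X'\in\D_p$. By~\eqref{eq:Avanishes} and~\eqref{eq:bracket}, the value of $(Z,\tilde A_Z)$ at $p$ is $(X,0)$ for $Z=X^*$, and it is $(Z_p,\curv(X,X'))$ for $Z=[X^*,X'^*]$. These pairs span $\D_p\oplus\HH_p$. So the transvection algebra consists of lifts of elements of $\g$, and its monodromy is trivial.
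\renewcommand*{\qedsymbol}{\(\blacksquare\)}
\end{proof}

\section{Main result: across the singular orbits}\label{s:smooth}

The connection~\eqref{eq:canonical} is defined on the whole regular set, exceptional orbits included. No larger domain is possible.

\begin{proposition}\label{prop:noext}
In the situation of Theorem~\ref{thm:main}(1), suppose that $\D|_{B\cap U}$ is parallel for some linear connection on a connected open neighbourhood $B$ of a point $q\in M$. Then $q\in\Mreg$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:extension}, $\D$ extends to a smooth distribution $\bar\D$ of codimension $k$ on $B$. By continuity, $\bar\D=\g(\cdot)$ on $B\cap\Mreg$. Let $\xi\in\nu_q$ be a unit vector. By~\eqref{eq:dense} there are nonzero vectors $\xi_j\to0$ in $\nu_q$ with $\xi_j/|\xi_j|\to\xi$ and $\exp_q\xi_j\in\Mreg$. The geodesic $\exp_qt\xi_j$ is orthogonal to $\bar\D$ at $t=1$. In the limit, $\xi\perp\bar\D_q$. Hence $\dim\nu_q\le k$.
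\end{proof}

To obtain smooth data on all of $M$, we let the direction of differentiation degenerate. The resulting operators are quasi-connections in the sense of Wong~\cite{Wo}. In this section $X$, $Y$, $V$, $W$ denote arbitrary tangent vectors.

\begin{definition}
An \emph{anchored connection} is an operator on tensor fields of the form
\[
\hN_X=\nabla_{PX}-\hS_X .
\]
Here $P$ is a smooth field of symmetric endomorphisms of $TM$, and $\hS$ is a smooth $\so(TM)$-valued one-form on $M$ such that $\hS_X=0$ whenever $PX=0$.
\end{definition}

Thus $\hN g=0$, and $\hN_X$ depends only on $PX$. The rank of $P$ may vary. We call a family of subspaces $\D_p\subset T_pM$ \emph{involutive} if the smooth vector fields with values in it are closed under the Lie bracket.

\begin{theorem}\label{thm:smooth}
Suppose that $(M,g)$ is complete and simply-connected, and let $\D_p\subset T_pM$, $p\in M$, be any family of subspaces. The following conditions are equivalent:
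\begin{enumerate}
\item There is a connected Lie group $G$ of isometries with $T_p(G\cdot p)=\D_p$ for all $p\in M$.
\item The family $\D$ is involutive, and there is an anchored connection with $\im P=\D$ such that, for all $X\in TM$,
\begin{equation}\label{eq:smooth}
\hN R=0,\qquad (\nabla_XP)X=\hS_XX,\qquad (\nabla_X\hS)_X=R(X,PX).
\end{equation}
\end{enumerate}
If $M$ is compact, they are also equivalent to:
\begin{enumerate}
\item[(3)] There is an anchored connection with $\im P=\D$ that satisfies~\eqref{eq:smooth}, $\hN P=0$ and $\hN\hS=0$.
\end{enumerate}
\end{theorem}

The system~\eqref{eq:smooth} is linear in $(P,\hS)$, and we begin by solving it. The answer says that $P$ is a Killing tensor that is quadratic in Killing fields. Eastwood and Leistner~\cite{EL} study such tensors by prolongation. The following proposition belongs to that circle of ideas, and we claim no priority for it.

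\begin{proposition}\label{prop:solve}
Let $M$ be simply-connected. A symmetric $P$ and an $\so(TM)$-valued $\hS$ satisfy~\eqref{eq:smooth} if and only if
\begin{equation}\label{eq:sum}
PX=\sum_i\varepsilon_i\,g(Z_i,X)Z_i,\qquad \hS_X=\sum_i\varepsilon_i\,g(Z_i,X)\nabla Z_i,
\end{equation}
for some linearly independent Killing fields $Z_i$ and signs $\varepsilon_i=\pm1$.
\end{proposition}

\begin{proof}
If~\eqref{eq:sum} holds, then $\hN_X=\sum\varepsilon_ig(Z_i,X)L_{Z_i}$, so $\hN R=0$. The other two equations follow from $g(\nabla_XZ_i,X)=0$ and $\nabla_X(\nabla Z_i)=R(X,Z_i)$.

For the converse we use three times that a trilinear map vanishes if it is symmetric in one pair of arguments and skew-symmetric in another. Consider the $\K$-valued one-form $\sigma(X)=(PX,\hS_X)$. Its covariant derivative $\Omega(Y,X)=(\nabla^\K_Y\sigma)(X)$ has the two components
\[
\omega(Y,X)=(\nabla_YP)X-\hS_XY,\qquad Q(Y,X)=(\nabla_Y\hS)_X-R(Y,PX).
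\]
By~\eqref{eq:curvA}, the system~\eqref{eq:smooth} says that the curvature $R^\K$ annihilates $\im\sigma$ and that $\Omega$ is skew-symmetric.

The expression $g(\omega(Y,X),W)-g(\hS_WY,X)$ is skew-symmetric in $Y,X$ and symmetric in $X,W$. Hence
\begin{equation}\label{eq:sym1}
g(\omega(Y,X),W)=g(\hS_WY,X).
\end{equation}
The Ricci identity for $\sigma$ reads
\[
(\nabla^\K_V\Omega)(Y,X)-(\nabla^\K_Y\Omega)(V,X)=-\sigma(R(V,Y)X).
\]
By the first Bianchi identity, $(\nabla^\K_V\Omega)(Y,X)-\sigma(R(Y,X)V)$ is then symmetric in $V,Y$. It is skew-symmetric in $Y,X$, so
\begin{equation}\label{eq:dOmega}
(\nabla^\K_V\Omega)(Y,X)=\sigma(R(Y,X)V).
\end{equation}
The first component of~\eqref{eq:dOmega} is $(\nabla_V\omega)(Y,X)-Q(Y,X)V=PR(Y,X)V$. We pair it with $W$, and use the derivative of~\eqref{eq:sym1} and the pair symmetry of $R$. This gives
\begin{equation}\label{eq:sym2}
g(Q(V,W)Y,X)=g(Q(Y,X)V,W).
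\end{equation}

Identify $\K^*$ with $TM\oplus\Lambda^2TM$ by $\langle(X,Y\wedge W),(v,A)\rangle=g(X,v)+g(AY,W)$. The connection dual to $\nabla^\K$ is
\[
\nabla^{\K^*}_V(X,b)=\bigl(\nabla_VX+R(b)V,\ \nabla_Vb+V\wedge X\bigr).
\]
Define $\Phi\colon\K^*\to\K$ by $\Phi(X,b)=\sigma(X)+\Omega(b)$. It is parallel, by the definition of $\Omega$ and~\eqref{eq:dOmega}. It is symmetric, by the symmetry of $P$, \eqref{eq:sym1} and~\eqref{eq:sym2}. For $a,b,c\in\Lambda^2T_pM$ put
\[
F(a,b,c)=\langle c,R^\K(a)\Phi(b)\rangle .
\]
Since $\Phi$ is parallel and symmetric,
\[
F(a,b,c)=\langle c,\Phi(R^{\K^*}(a)b)\rangle=\langle R^{\K^*}(a)b,\Phi(c)\rangle=-F(a,c,b).
\]
On the other hand, if $\Phi(b)=(v,A)$, then~\eqref{eq:curvA} gives
\[
R^\K(a)\Phi(b)=\bigl(0,(\nabla_vR-A\cdot R)(a)\bigr).
\]
The tensor $\nabla_vR-A\cdot R$ has the pair symmetry of $R$, so $F$ is symmetric in $a,c$. Hence $F=0$, and $R^\K$ annihilates $\im\Omega$ as well as $\im\sigma$.

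We conclude that $\im\Phi$ is a flat subbundle of $\K$. As $M$ is simply-connected, it has a frame of parallel sections $s_i=(Z_i,\nabla Z_i)$. Being symmetric, $\Phi$ is a nondegenerate section of $S^2(\im\Phi)$. Being parallel, it has constant coefficients in this frame. After a constant change of frame, $\Phi=\sum\varepsilon_is_i\otimes s_i$. Evaluating on $(X,0)$ gives~\eqref{eq:sum}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
\textbf{Proof that (1) implies (2) and (3).} Vector fields tangent to all the orbits are closed under the bracket, so $\D$ is involutive. Define $P$ and $\hS$ by~\eqref{eq:sum}, with $Z_i$ a basis of $\g$ and all $\varepsilon_i=1$. Then $\ker P=\D^\perp\subset\ker\hS$, and~\eqref{eq:smooth} holds.

If $M$ is compact, so is $\Isom(M,g)$, and $\g$ has an $\ad$-invariant inner product. We take the basis orthonormal. Then $P$ and $\hS$ are $\g$-invariant, so they are annihilated by $\hN_X=\sum g(Z_i,X)L_{Z_i}$.

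\noindent\textbf{Proof that (2) implies (1).} Write $P$ and $\hS$ as in~\eqref{eq:sum}. The pairs $(Z_i,\nabla Z_i)$ are linearly independent at every point. Hence
\[
PX=0\iff(PX,\hS_X)=0\iff g(Z_i,X)=0\ \text{ for all } i.
\]
As $P$ is symmetric, the $Z_i$ span $\D_p$ at every $p\in M$. By involutivity, the Lie algebra $\g$ of Killing fields that they generate also satisfies $\g(p)=\D_p$. We take for $G$ the corresponding connected group.

\noindent\textbf{Proof that (3) implies (2).} We must show that $\D$ is involutive. From $\hN P=0$ we get, for vector fields $X$ and $Y$,
\[
[PX,PY]=P(\hN_XY-\hN_YX)+\hS_XPY-\hS_YPX .
\]
Let $W\in\ker P$, so that $\hS_W=0$. By~\eqref{eq:sym1}, $g((\nabla_{PY}P)X,W)=g(\hS_XPY,W)$. Since $\nabla_{PY}P=[\hS_Y,P]$, the same quantity equals $g(\hS_YPX,W)$. Thus $[PX,PY]$ takes values in $\D$.

By Sussmann's theorem~\cite{Su}, the points reachable from a given point along broken integral curves of the fields $PX$ form an immersed submanifold $O$, to which these fields are tangent. Along an integral curve of $PX$ we have $\nabla_{PX}P=[\hS_X,P]$, so the rank of $P$ is constant. Hence $\D|_O$ is a subbundle of $TO$. It is involutive by the previous paragraph. By the Frobenius theorem, each point of $M$ lies on a submanifold whose tangent spaces are the $\D_p$. The bracket of two fields with values in $\D$ is tangent to these submanifolds, so it has values in $\D$.
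\renewcommand*{\qedsymbol}{\(\blacksquare\)}
\end{proof}

\section{The canonical structure}\label{s:canonical}

We call the tensor~\eqref{eq:canonical} the \emph{canonical structure} of the action. Its components are determined by the bracket of $\g$, the second fundamental form $\mathrm{II}$ of the orbits, and the failure of $\D^\perp$ to be integrable. The last of these is absent in cohomogeneity one.

\begin{proposition}\label{prop:formula}
For $X,Y,W\in\D_p$ and sections $\xi,\eta,\zeta$ of $\D^\perp$, the canonical structure satisfies
\begin{align*}
2g(S_XY,W)&=g([Y^*,X^*],W)+g([Y^*,W^*],X)+g([X^*,W^*],Y),\\
g(S_XY,\xi)&=g(\mathrm{II}(X,Y),\xi),\\
g(S_X\xi,\eta)&=g(S_\xi X,\eta)=-\tfrac12\,g([\xi,\eta],X),\\
g(S_\xi X,Y)&=g(S_\xi\eta,\zeta)=0 .
\end{align*}
In particular, $\D^\perp$ is integrable if and only if $S_\xi=0$ for all $\xi\in\D^\perp$.
\end{proposition}

\begin{proof}
We have $S_XY=(\nabla_{Y^*}X^*)_p$, which gives the second line. The first follows by writing the three brackets in terms of $\nabla$ and using the Killing equation. Both $g(S_X\xi,\eta)$ and $g(S_\xi X,\eta)$ equal $g(\nabla_\xi X^*,\eta)=-g(X,\nabla_\xi\eta)$. This is skew-symmetric in $\xi,\eta$, whence the third line. The fourth is immediate from~\eqref{eq:canonical}.
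\end{proof}

Different groups may have the same orbits, so $\D$ does not determine the structure. However, in the directions of $\D$ any structure is determined, on all leaves, by its value at a single point.

\begin{proposition}\label{prop:unique}
Let $S$ and $S'$ be cohomogeneity $k$ structures for the same distribution $\D$ on a connected open set $U$. If $S_X=S'_X$ for all $X\in\D_p$ at one point $p\in U$, then $S_X=S'_X$ for all $X\in\D$.
\end{proposition}

\begin{proof}
The set of points with this property is closed. We show that it is open. Let $p$ belong to it, and let $\g$ be the transvection algebra of $\TT=\nabla-S$ on a simply-connected neighbourhood of $p$. Put
\[
\mathfrak n_q=\{Z\in\g:(\tilde A_Z)_q=0\},
\]
and define $\mathfrak n'_q$ from $S'$ in the same way. By~\eqref{eq:E}, $\mathfrak n_q$ consists of the Killing fields with $(Z,\nabla Z)_q=(X,S_X)$ for some $X\in\D_q$. So $S$ and $S'$ agree on $\D_q$ if and only if $\mathfrak n_q=\mathfrak n'_q$.

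A geodesic $\gamma(t)=\exp_pt\xi$ with $\xi\in\D_p^\perp$ stays orthogonal to $\D$. Hence $\TT_{\gamma'}\tilde A_Z=\curv(\gamma',Z)=0$ for $Z\in\g$. Thus $\mathfrak n$, and likewise $\mathfrak n'$, is constant along $\gamma$. So the property holds at $\exp_p\xi$ for small $\xi$. The flows of the elements of $\mathfrak n_p=\mathfrak n'_p$ preserve $\D$, $S$ and $S'$. By~\eqref{eq:chart}, the property holds near $p$.
\end{proof}

\section{Examples}\label{s:examples}

\subsection*{Torus actions on Euclidean spaces}
The standard action of the torus $T^k$ on $\mathbb C^k$ has cohomogeneity $k$. Its singular set is the union of the complex coordinate hyperplanes. Write $x_j+iy_j=r_je^{i\theta_j}$, and let $J_j$ be the complex structure of the $j$-th factor, extended by zero. The fundamental fields $Z_j=\partial/\partial\theta_j$ satisfy $\nabla Z_j=J_j$, and $\D^\perp$ is integrable. So the canonical structure is
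\[
S=\sum_j d\theta_j\otimes J_j ,
\]
which is unbounded near the singular orbits. With $\alpha_j=x_j\,dy_j-y_j\,dx_j$, the tensors of Theorem~\ref{thm:smooth} are the polynomials $P=\sum\alpha_j\otimes Z_j$ and $\hS=\sum\alpha_j\otimes J_j$.

\subsection*{Curvature and torsion cannot be parallel in all directions}
Let $M$ be the Riemannian product of the round sphere $\mathbb S^2$ and a K3 surface. The group $\SO(3)$ acts on $M$ with all orbits principal. We claim that no linear connection on $M$ satisfies $\TT\curv=0$ and $\TT\tors=0$.

Suppose that one does. Lemmas~\ref{lem:H} and~\ref{lem:flat} do not use the equation $\TT_Xg=0$, so they apply with $\D=TM$. As $M$ is simply-connected, the affine vector fields then span every tangent space. As $M$ is compact, they generate a transitive connected Lie group. By a theorem of Montgomery~\cite{Mon}, a connected Lie group that is transitive on a compact simply-connected manifold has a transitive compact subgroup. So $M=G/H$ with $G$ compact, connected and effective. Then $H$ is connected and embeds in $\SO(6)$. Since $\pi_2(G)=0$, the group $\pi_2(M)$ injects into $\pi_1(H)$, which has rank at most $3$. But $\pi_2(M)\cong H_2(M;\mathbb Z)$ has rank $23$.

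\subsection*{The torsion condition}
On the upper half-plane with $g=(dx^2+dy^2)/y^2$, let $\TT$ be the flat connection for which $e_1=y\partial_y$ and $e_2=y\partial_x$ are parallel. Let $\D=\R e_1$. The metric, curvature and torsion are parallel, and $\tors(\D,\D)=0$. The only equation of~\eqref{eq:AS} that fails is $\tors(X,Y)\in\D$, because $\tors(e_1,e_2)=-e_2$. The leaves are the vertical lines. They are not orbits of an isometric action, since a geodesic orthogonal to one of them is not orthogonal to the others.

\subsection*{The curvature condition}
On $\R^3$, with coordinates $(t,x,y)$, consider
\[
g=dt^2+dx^2+e^{2t}\theta^2,\qquad \theta=dy+tx\,dx .
\]
Along a curve of finite length $t$ and $x$ are bounded, and then so is $y$. Hence $g$ is complete. Let $\xi=\partial_t$ and $\D=\xi^\perp=\ker dt$. The leaves are closed embedded planes, and $\xi$ is a unit geodesic field.

Define $\TT$ by $\TT_{\partial_x}\partial_x=t\,\partial_y$, with all other Christoffel symbols zero. Its geodesic equations are $t''=x''=0$ and $y''=-t(x')^2$, so it is complete. It is torsion-free, the tensors $\xi$, $\partial_y$, $dt$, $dx$ are parallel, and
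\[
\curv=(dt\wedge dx)\otimes(dx\otimes\partial_y).
\]
Thus $\TT\curv=0$. Moreover $\TT_{\partial_x}\theta=-t\,dx+t\,dx=0$ and $\TT_{\partial_y}\theta=0$. We have therefore
\[
\TT\curv=0,\quad\TT\tors=0,\quad\TT\xi=0,\quad\TT_Xg=0,\quad\tors(X,X')\in\D,\qquad X,X'\in\D .
\]
These are all the conditions in statement (2) of \cite[Thm.~3.2]{CCD}. In~\eqref{eq:AS}, only $\curv(X,\xi)=0$ fails.

Nevertheless, $g$ admits no action of cohomogeneity one. Put $u=e^tx$. The orthonormal coframe $e^1=dt$, $e^2=dx$, $e^3=e^t\theta$ satisfies $de^3=e^1\wedge e^3+u\,e^1\wedge e^2$. The sectional curvatures of the planes of the dual frame are
\[
K_{12}=-\tfrac34u^2,\qquad K_{13}=-1+\tfrac14u^2,\qquad K_{23}=\tfrac14u^2 .
\]
So the scalar curvature is $-2-\frac12u^2$. Every Killing field thus annihilates $u^2$, and also $|d(u^2)|^2=4u^4+4u^2e^{2t}$. It then annihilates $t$ and $x$ where $x\ne0$, and hence everywhere. So the orbits of any Lie group of isometries have dimension at most one. Since $\partial_y$ is a Killing field, the cohomogeneity is exactly two.

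The point is that a transvection along one leaf preserves $g$ at the points of that leaf, but need not preserve it on the other leaves. The equation $\curv(X,\xi)=0$ rules this out.

\subsection*{Hypersurfaces are not removable}
Let $g_0$ be a bi-invariant metric on $\mathbb S^3$. Let $q_+$ and $q_-$ be a left-invariant and a right-invariant metric, each with three distinct eigenvalues relative to $g_0$. On $M=\R\times\mathbb S^3$, the formula
\[
g=dt^2+g_0+e^{-1/t^2}q_\pm\qquad\text{for }\pm t>0
\]
extends to a smooth complete metric. The spheres $\{t\}\times\mathbb S^3$ form a Riemannian foliation. On each of the two halves they are the orbits of an isometric action of $\mathbb S^3$. By Theorem~\ref{thm:local}, there is an AS-connection along the leaves outside the hypersurface $\{t=0\}$.

A Killing field on $M$ tangent to the leaves commutes with their unit normal $\partial_t$. So it is a vector field on $\mathbb S^3$ that preserves $g_0$, $q_+$ and $q_-$. It then preserves the unit eigenvector fields of $q_+$ and of $q_-$. Thus it commutes with all left-invariant and all right-invariant fields, and so it is zero. The foliation is therefore not homogeneous, although each of its leaves is a homogeneous space. Hence, in Theorem~\ref{thm:main}, zero $(n-1)$-dimensional measure cannot be weakened to finite measure.

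\end{document}
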